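\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[linktocpage]{hyperref}

\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\fix}{\operatorname{Fix}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title[A short interpretation of the Arithmetic]
{A short interpretation of the Arithmetic\\
in groups of piecewise affine permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}


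\begin{document}

\begin{abstract}
A short proof is given of the theorem of Alt\i nel and Muranov that the
groups of Thompson, Higman, and Stein interpret the Arithmetic.
One induction formula defines the positive powers of any element that moves
all interior points of the interval continuously to the right, and this
yields addition and divisibility at once.
No description of centralizers and no definable wreath product is needed.
A second use of induction removes the parameters in all these groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{section:introduction}

Tuna Alt\i nel and Alexey Muranov \cite{AM} proved that the Arithmetic
$(\N,+,\times)$ can be interpreted in a large class of groups of piecewise
affine permutations, extending a theorem of Valery Bardakov and
Vladimir Tolstykh \cite{BT} on Thompson's group $F$.
The purpose of this note is to give a simpler proof of their results.

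The groups in question are built from a real number $r>0$, a nontrivial
subgroup $\Lambda$ of $\R^*_+$, and an additive subgroup $A$ of $\R$ with
$r\in A$ and $\Lambda A=A$.
A bijection of $[0,r)$ belongs to $\V(r,\Lambda,A)$ if $[0,r)$ can be cut
into finitely many intervals $[\alpha,\beta)$ with $\alpha,\beta\in A$,
each of which is mapped affinely, with slope in $\Lambda$, onto an interval
of the same kind.
The continuous elements form the subgroup $\F(r,\Lambda,A)$, and those
continuous on the circle $\R/r\Z$ form $\T(r,\Lambda,A)$.
These families, studied by Melanie Stein \cite{Stein}, contain Thompson's
groups $F$, $T$, $V$ and Higman's groups $G_{n,r}$.

Throughout the paper, $G$ is any group such that
$$
\F(r,\Lambda,A)\le G\le\V(r,\R^*_+,\R).
$$

\begin{TheoremA}
The group\/ $G$ interprets\/ $(\N,+,\times)$ with one parameter.
\end{TheoremA}

\begin{TheoremB}
The group\/ $G$ interprets\/ $(\N,+,\times)$ without parameters.
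\end{TheoremB}

\begin{TheoremC}
The elementary theory of\/ $G$ is hereditarily undecidable.
\end{TheoremC}

These statements contain the three theorems of \cite{AM} that bear the same
letters.
There, Theorems A and C assume that the continuous elements of $G$ are
exactly those of $\F(r,\Lambda,A)$, and Theorem B assumes that
$G=\F(r,\Lambda,A)$ with $\Lambda$ cyclic.
Theorems A and B are proved in Section~\ref{section:interpretations}
without appeal to any outside result.
Theorem C is deduced from Theorem A in Section~\ref{section:undecidability}
by means of the essential undecidability of Robinson's arithmetic.

The proofs in \cite{AM,BT} pass through a definable copy of $\Z\wr\Z$.
This requires showing that certain centralizers are cyclic
(see \cite{BS} or \cite[Lemma 4.2]{AM}), computing the centralizer of an
infinite family of conjugates, and then interpreting the Arithmetic in
$\Z\wr\Z$.
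The interpretation without parameters in \cite{AM} is a separate
construction, based on a classification of the centralizers of pairs.

Later work has treated groups of homeomorphisms.
Cl\'ement Lasserre \cite{Lasserre} showed that $F$ and $T$ are
bi-interpretable with the ring of integers.
Luna Elliott and Alex Levine \cite{EL} encoded the Arithmetic in $F$ and $T$
by systems of equations.
Their short argument, like ours, works with sets of powers of single
elements; it relies on the description of centralizers in $F$, on the
abelianization of $F$, and on its finite commutator width.
Thomas Koberda and J.~de la Nuez Gonz\'alez \cite{KN}, starting from
Rubin's expressibility theorem, interpreted the Arithmetic without
parameters and defined exponentiation in a wide class of groups of
homeomorphisms of manifolds.
Their class includes the locally approximating piecewise linear groups of
the interval and of the circle, so for such groups Theorem B is due to them.
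We have not found Theorem B in the literature for $V$ or for Higman's groups.

The idea of our proof is to approximate a set of powers from above.
Let $c\in\F(r,\Lambda,A)$ move every point of $(0,r)$ to the right.
For each $n$, two commutation relations define a set that consists of
$c,\dotsc,c^{n-1}$ and of all the elements commuting with $c$ that move a
base point at least as far as $c^n$ does.
We never need to know what these last elements are.
Each such set is closed under multiplication by $c$, and the unwanted
elements disappear as $n$ grows.
So an induction formula defines $\{c,c^2,\dotsc\}$, uniformly in $c$.
Applied to $c=a^m$, it says that $m$ divides $n$ when $a^n$ satisfies it.

Several ingredients are borrowed.
Defining the integers as the intersection of the inductive sets in a
definable family is Julia Robinson's device \cite{JRobinson}.
The definition of multiplication from addition and divisibility is
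classical; we take it from \cite{RRobinson}, as does \cite{AM}.
Conjugates supported on consecutive fundamental domains are the generators
used in \cite{AM,BT}, and the use of bumps to express properties of points
goes back to the model theory of ordered permutation groups, for example
\cite{GGHJ}.
The three elementary lemmas of Sections \ref{section:generalities} and
\ref{section:twolemmas} are variants of known facts
(compare \cite[Lemmas 3.1, 4.1, 4.3]{AM}) and are proved in full below.

\section{Generalities}
\label{section:generalities}

\subsection{Permutations and bumps}

Maps act on the right, and $x^g=g^{-1}xg$.
We write $\F$ for $\F(r,\Lambda,A)$ and $C(x)$ for the centralizer of $x$
in $G$.
The sets of points fixed and moved by $x$ are $\fix(x)$ and $\supp(x)$.
Permutations with disjoint supports commute, and $\supp(x^g)=\supp(x)g$.
In particular, every element of $C(x)$ maps $\supp(x)$ and $\fix(x)$ onto
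themselves.

The elements of $\F$ are increasing homeomorphisms and preserve
$A\cap[0,r)$.
The group $A$ is dense in $\R$, because $\Lambda r\subset A$ contains
arbitrarily small positive numbers.

\begin{definition}
A \emph{bump on} $(\alpha,\beta)$ is an element $x\in\F$ such that
$\supp(x)=(\alpha,\beta)$ and $\gamma x>\gamma$ for all
$\gamma\in(\alpha,\beta)$.
\end{definition}

For such $x$ and $\gamma$, the points $\gamma x^k$ tend to $\beta$ as
$k\to+\infty$ and to $\alpha$ as $k\to-\infty$, since a limit inside
$(\alpha,\beta)$ would be a fixed point.

\begin{lemma}
\label{lemma:bumps}
For all\/ $\alpha<\beta$ in\/ $A\cap[0,r]$ there is a bump on\/
$(\alpha,\beta)$.
\end{lemma}
\begin{proof}
Take $\lambda>1$ in $\Lambda$ and $\varepsilon>0$ in $A$ with
$\ell=\beta-\alpha-(1+\lambda)\varepsilon>0$.
Cut $[\alpha,\beta)$ into consecutive intervals of lengths
$\varepsilon,\ell,\lambda\varepsilon$, and map them affinely onto the
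consecutive intervals of lengths $\lambda\varepsilon,\ell,\varepsilon$.
Fix all other points.
\end{proof}

\subsection{Interpretations and theories}

An \emph{interpretation} of $(\N,+,\times)$ in $G$ is a map from a definable
subset of some $G^m$ onto $\N$ under which equality and the graphs of $+$
and $\times$ have definable preimages.
Parameters are allowed unless the contrary is stated, and
\emph{$0$-definable} means definable without parameters.
A \emph{theory} is a consistent, deductively closed set of sentences.
It is \emph{hereditarily undecidable} if it contains no decidable theory of
the same signature.

We take $\N=\{1,2,\dotsc\}$.
Omitting $0$ does no harm, since $n\mapsto n-1$ interprets the nonnegative
integers, with zero, successor, addition, and multiplication, in
$(\N,+,\times)$ without parameters.

\section{Two lemmas on commuting with a bump}
\label{section:twolemmas}

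\begin{lemma}
\label{lemma:rigid}
Let\/ $c$ be a bump on\/ $(\alpha,\beta)$, and let\/
$\alpha<\gamma<\beta$.
If\/ $g\in C(c)$ maps\/ $(\alpha,\gamma)$ onto itself, then\/ $g$ is the
identity on\/ $[\alpha,\beta)$.
\end{lemma}
\begin{proof}
For every $k\in\Z$, $g$ maps $(\alpha,\gamma)c^k=(\alpha,\gamma c^k)$ onto
itself.
For $k$ sufficiently negative, $g$ is affine and increasing on
$[\alpha,\gamma c^k)$, so it is the identity there.
As $\fix(g)$ is invariant under $c$, it contains $[\alpha,\beta)$.
\end{proof}

\begin{lemma}
\label{lemma:free}
Let\/ $c$ be a bump on\/ $(0,r)$.
Then the elements of\/ $C(c)$ are increasing homeomorphisms of\/ $[0,r)$,
and two of them that agree at a point of\/ $(0,r)$ are equal.
\end{lemma}
\begin{proof}
The discontinuities of $z\in C(c)$ form a finite subset of $(0,r)$.
This set is invariant under $c$, because $z=c^{-1}zc$, and so it is empty.
A continuous bijection of $[0,r)$ is an increasing homeomorphism.
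If $y,z\in C(c)$ agree at $\gamma\in(0,r)$, then $yz^{-1}$ maps $(0,\gamma)$
onto itself, and $y=z$ by Lemma~\ref{lemma:rigid}.
\end{proof}

\section{Definable sets of powers}
\label{section:powers}

For $c,b,w\in G$, put
$$
S(c,b,w)=\{\,z\in C(c)\mid b^z\text{ commutes with }w\,\}.
$$
Call a set $S\subset G$ \emph{$c$-inductive} if $c\in S$ and $Sc\subset S$.
Let $\pi(c,z)$ be the first-order formula, without parameters, which says:
$$
\text{for all $b$ and $w$, if $S(c,b,w)$ is $c$-inductive, then
$z\in S(c,b,w)$.}
$$

\begin{proposition}
\label{proposition:powers}
If\/ $c$ is a bump on\/ $(0,r)$, then\/ $\pi(c,z)$ holds in\/ $G$ if and
only if\/ $z=c^n$ for some\/ $n\in\N$.
\end{proposition}
\begin{proof}
The positive powers of $c$ lie in every $c$-inductive set, so they satisfy
the formula.

For the converse, fix $\gamma_0\in A\cap(0,r)$ and put
$\gamma_k=\gamma_0c^k$.
Let $b$ be a bump on $(\gamma_0,\gamma_1)$ and $d$ a bump on $(0,\gamma_1)$.
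For $n\in\N$, consider
$$
w_n=d\,b^{c}\,b^{c^2}\dotsm b^{c^{n-1}}.
$$
Its factors are bumps on the disjoint intervals
$(0,\gamma_1),(\gamma_1,\gamma_2),\dotsc,(\gamma_{n-1},\gamma_n)$.
We claim that
\begin{equation}
\label{equation:S}
S(c,b,w_n)=\{c,\dotsc,c^{n-1}\}\cup
\{\,z\in C(c)\mid\gamma_0z\ge\gamma_n\,\}.
\end{equation}

Let $z\in C(c)$.
By Lemma~\ref{lemma:free}, $\supp(b^z)=(\gamma_0z,\gamma_1z)$ and
$\gamma_0z>0$.
If $z$ lies in the right-hand side of \eqref{equation:S}, then either $b^z$
is one of the factors of $w_n$, or its support is disjoint from that of
$w_n$.
In both cases $b^z$ commutes with $w_n$.
Conversely, if $b^z$ commutes with $w_n$, then $w_n$ maps
$(\gamma_0z,\gamma_1z)$ onto itself and therefore fixes $\gamma_0z$.
So either $\gamma_0z\ge\gamma_n$, or $\gamma_0z=\gamma_k$ with $1\le k<n$,
and then $z=c^k$ by Lemma~\ref{lemma:free}.
This proves \eqref{equation:S}.

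Each set \eqref{equation:S} is $c$-inductive, because $c$ moves no point to
the left and $\gamma_0c^n=\gamma_n$.
Since $\gamma_n\to r$, an element that lies in all these sets is a positive
power of~$c$.
\end{proof}

\section{Interpretations with and without parameters}
\label{section:interpretations}

\begin{proof}[Proof of Theorem A]
Let $a$ be a bump on $(0,r)$.
The elements $a^m$, $m\in\N$, are distinct, and each is again a bump on
$(0,r)$.
By Proposition~\ref{proposition:powers}, the formula $\pi(a,z)$ defines the
domain of the bijection $a^n\mapsto n$ onto $\N$, and
$$
m+n=k\ \Leftrightarrow\ a^ma^n=a^k,
\qquad
m\text{ divides }n\ \Leftrightarrow\ \pi(a^m,a^n).
$$
Addition and divisibility define multiplication.
Indeed, $1$ is the number that divides all numbers; $q(n)=n(n+1)$ is the
number whose multiples are the common multiples of $n$ and $n+1$; and
\[
mn=k\ \Leftrightarrow\ q(m+n)=q(m)+q(n)+k+k.\qedhere
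\]
\end{proof}

The rest of this section is needed only for Theorem B.
To dispense with the choice of $a$, we shall represent $n$ by all the pairs
$(x,x^n)$ with $x$ of infinite order.
The first step is to define exponentiation.
For this we store finite sequences along the translates of a fundamental
domain of $a$, which gives a substitute for G\"odel's $\beta$-function.

\begin{proposition}
\label{proposition:exp}
If\/ $a$ is a bump on\/ $(0,r)$, then the set
$$
E=\{\,(a^n,x,x^n)\mid n\in\N,\ x\in G\,\}
$$
is definable in\/ $G$ with parameters.
\end{proposition}
\begin{proof}
Representing $n$ by $a^n$, we may quantify over $\N$ and use its addition
and order.
Fix $\alpha\in A\cap(0,r)$, and put
$$
I=[\alpha,\alpha a),\qquad K=\{\,u\in G\mid\supp(u)\subset I\,\}.
$$
For $\beta<\gamma<\delta$ in $A\cap[0,r]$, Lemma~\ref{lemma:rigid} shows
that an element of $G$ is the identity on $[\beta,\delta)$ exactly when it
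commutes with a given bump on $(\beta,\delta)$ and a given bump on
$(\beta,\gamma)$.
Applying this to $[0,\alpha)$, $[\alpha a,r)$, and $I$, we see that $K$ and
the relation ``$u$ and $v$ agree on $I$'' are definable.

For $w\in G$ and $k\in\N$, let $w[k]$ be the element of $K$ that agrees with
$a^kwa^{-k}$ on $I$, if there is one.
This is a definable partial function of $w$ and $k$.
The intervals $Ia^k$ are disjoint, so any sequence $u_1,\dotsc,u_n$ in $K$
equals $w[1],\dotsc,w[n]$ for $w=u_1^{a}u_2^{a^2}\dotsm u_n^{a^n}$.
Hence the relation
$$
R(n,x,u,v):\qquad
u^{x},u^{x^2},\dotsc,u^{x^n}\in K\quad\text{and}\quad v=u^{x^n}
$$
is definable: it says that for some $w$ the values $w[1],\dotsc,w[n]$ exist,
$w[1]=u^x$, $w[n]=v$, and $w[k+1]=w[k]^x$ for all $k<n$.
It now suffices to prove that
\begin{equation}
\label{equation:exp}
y=x^n\ \Leftrightarrow\
(\forall g,u,v)\,\bigl(R(n,x^g,u,v)\rightarrow v=u^{y^g}\bigr).
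\end{equation}

The implication ``$\Rightarrow$'' is immediate.
Suppose that $y\ne x^n$.
By right continuity, $y$ and $x^n$ differ at all points of some interval.
Choose such a point $\xi>0$ at which $y,x,\dotsc,x^n$ are continuous and
nonzero; this excludes only finitely many points.
Let $J$ be an open interval around $\xi$, with endpoints in $A$, so small
that $Jy\cap Jx^n=\varnothing$ and that $Jx,\dotsc,Jx^n$ lie in a compact
set $L\subset(0,r)$.
There is $g\in\F$ with $Lg\subset I$: first move $L$ into $(\alpha,r)$ by a
power of $a$, and then into $I$ by a negative power of a bump on
$(\alpha,r)$.

Let $f$ be a bump on $J$, and put $u=f^g$ and $v=f^{x^ng}$.
For $1\le k\le n$, the element $u^{(x^g)^k}=f^{x^kg}$ has support
$Jx^kg\subset I$, so $R(n,x^g,u,v)$ holds.
But $v\ne u^{y^g}=f^{yg}$, because their supports $Jx^ng$ and $Jyg$ are
disjoint and nonempty.
This proves \eqref{equation:exp}.
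\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition~\ref{proposition:exp}, the set
$$
Q=\{\,(x,x^n,t,t^n)\mid x,t\in G,\ n\in\N\,\}
$$
is defined by some formula $\theta(\bar e;x,y,t,u)$ with parameters
$\bar e$.
It is the smallest subset of $G^4$ that contains all tuples $(x,x,t,t)$ and
is closed under $(x,y,t,u)\mapsto(x,yx,t,ut)$.
Let $\iota(\bar z)$ be the formula saying that the set defined by
$\theta(\bar z;x,y,t,u)$ has these two properties.
Then $Q$ is defined without parameters by
$$
(\forall\bar z)\,\bigl(\iota(\bar z)\rightarrow\theta(\bar z;x,y,t,u)\bigr).
$$

The conditions $(x,y,x,y)\in Q$ and $(x,1,x,1)\notin Q$ define the set $B$
of pairs $(x,x^n)$ with $x$ of infinite order and $n\in\N$.
Let $\nu\colon B\to\N$ be the surjection $(x,x^n)\mapsto n$.
For $p\in B$ we have $(p,t,u)\in Q$ if and only if $u=t^{\nu(p)}$, so the
map $(p,t)\mapsto t^{\nu(p)}$ is $0$-definable.
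Since $G$ has an element of infinite order, for all $p,q,s\in B$,
\begin{align*}
\nu(p)=\nu(q)\ &\Leftrightarrow\
(\forall t)\ t^{\nu(p)}=t^{\nu(q)},\\
\nu(p)+\nu(q)=\nu(s)\ &\Leftrightarrow\
(\forall t)\ t^{\nu(p)}t^{\nu(q)}=t^{\nu(s)},\\
\nu(p)\nu(q)=\nu(s)\ &\Leftrightarrow\
(\forall t)\ \bigl(t^{\nu(p)}\bigr)^{\nu(q)}=t^{\nu(s)}.
\end{align*}
Thus $\nu$ is an interpretation without parameters.
\end{proof}

\section{Undecidability}
\label{section:undecidability}

The passage from Theorem A to Theorem C is standard, and we include it for
completeness.
Let $\mathcal N$ be the structure of the nonnegative integers with zero,
successor, addition, and multiplication.

\begin{theorem}[Mostowski, Robinson, Tarski {\cite[Theorem 9]{MRT}}]
\label{theorem:MRT}
There is a sentence\/ $\rho$, true in\/ $\mathcal N$, such that every theory
in the signature of\/ $\mathcal N$ containing\/ $\rho$ is undecidable.
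\end{theorem}

\begin{proof}[Proof of Theorem C]
By Theorem A, $G$ interprets $\mathcal N$ with a parameter $a$.
Replace $a$ by a variable $y$ in the interpreting formulae.
Let $\tau(y)$ say that they define a structure of the signature of
$\mathcal N$, that is, a nonempty set with well-defined operations.
Substituting these formulae into an arithmetical sentence $\phi$ and
relativizing its quantifiers, we compute a formula $\phi^*(y)$ which,
whenever $\tau(y)$ holds, says that this structure satisfies~$\phi$.

Suppose that $T\subset\Th(G)$ is a decidable theory in the signature of $G$.
Let $U$ be the set of arithmetical sentences $\phi$ for which $T$ contains
$$
(\forall y)\,\bigl(\tau(y)\wedge\rho^*(y)\rightarrow\phi^*(y)\bigr).
$$
Then $U$ is decidable.
Since $T$ is deductively closed, $U$ is deductively closed and contains
$\rho$.
Taking $y=a$ in $G$ shows that all sentences of $U$ hold in $\mathcal N$,
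so $U$ is consistent.
This contradicts Theorem~\ref{theorem:MRT}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AM}
Tuna Alt\i nel and Alexey Muranov, \emph{Interpretation of the Arithmetic in
certain groups of piecewise affine permutations of an interval},
arXiv:0807.1079. French version: J.\ Inst.\ Math.\ Jussieu \textbf{8}
(2009), 623--652.

\bibitem{BT}
Valery Bardakov and Vladimir Tolstykh, \emph{Interpreting the arithmetic in
Thompson's group $F$}, J.\ Pure Appl.\ Algebra \textbf{211} (2007),
633--637.

\bibitem{BS}
Matthew Brin and Craig Squier, \emph{Presentations, conjugacy, roots, and
centralizers in groups of piecewise linear homeomorphisms of the real line},
Comm.\ Algebra \textbf{29} (2001), 4557--4596.

\bibitem{EL}
Luna Elliott and Alex Levine, \emph{The Diophantine problem in Thompson's
group $F$}, arXiv:2502.14970.

\bibitem{GGHJ}
A.~M.~W. Glass, Yuri Gurevich, W.~Charles Holland, and Mich\`ele
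Jambu-Giraudet, \emph{Elementary theory of automorphism groups of doubly
homogeneous chains}, Logic Year 1979--80, Lecture Notes in Math., vol.~859,
Springer, 1981, pp.~67--82.

\bibitem{KN}
Thomas Koberda and J.~de la Nuez Gonz\'alez, \emph{Locally approximating
groups of homeomorphisms of manifolds}, arXiv:2410.16108, version of
October 2026.

\bibitem{Lasserre}
Cl\'ement Lasserre, \emph{R.~J.~Thompson's groups $F$ and $T$ are
bi-interpretable with the ring of the integers}, J.\ Symbolic Logic
\textbf{79} (2014), 693--711.

\bibitem{MRT}
Andrzej Mostowski, Raphael Robinson, and Alfred Tarski,
\emph{Undecidability and essential undecidability in arithmetic},
Undecidable theories, North-Holland, Amsterdam, 1971, pp.~36--74.

\bibitem{JRobinson}
Julia Robinson, \emph{Definability and decision problems in arithmetic},
J.\ Symbolic Logic \textbf{14} (1949), 98--114.

\bibitem{RRobinson}
Raphael Robinson, \emph{Undecidable rings}, Trans.\ Amer.\ Math.\ Soc.\
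\textbf{70} (1951), 137--159.

\bibitem{Stein}
Melanie Stein, \emph{Groups of piecewise linear homeomorphisms},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{332} (1992), 477--514.

\end{thebibliography}

\end{document}
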